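# A short proof of existence for a singular, convective, critical $p$-Laplace problem in $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldelli and Guarnotta proved that $-\Delta_pu=\lambda w(x)f(u,\nabla u)+u^{p^*-1}$, with $f$ singular at $u=0$, has a positive decaying solution in $\mathbb R^N$ for small $\lambda>0$. We give a short proof of their theorem. We cap the whole right-hand side by a small multiple of $(1+|x|)^{-m}$, solve the capped equation by Schauder's theorem, and show by comparison that the cap changes nothing. The same proof covers every power above Serrin's exponent, singularities of any order, and arbitrary growth in the gradient.

## 1. Introduction

Throughout, $1<p<N$ and
$$p^*=\frac{Np}{N-p},\qquad \kappa=\frac{N-p}{p-1},\qquad \langle x\rangle=1+|x|.$$
Let $\mathcal D=\mathcal D^{1,p}_0(\mathbb R^N)=\{u\in L^{p^*}:|\nabla u|\in L^p\}$. With the norm $\|\nabla u\|_p$, this is a reflexive Banach space in which $C_c^\infty$ is dense. By Sobolev's inequality, each $g\in L^1\cap L^\infty$ defines a bounded functional on $\mathcal D$. We say that $u\in\mathcal D$ is a weak solution of $-\Delta_pu=g$ if
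$$\int_{\mathbb R^N}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\int_{\mathbb R^N}g\varphi \tag{1}$$
for all $\varphi\in\mathcal D$, or equivalently for all $\varphi\in C_c^\infty$.

### The known result

**Theorem A** (Baldelli–Guarnotta [2, Theorem 1.1]). *Let $0<\gamma<1<r<p$, and assume the following.*

- *$(\mathrm H_f)$ The function $f:(0,\infty)\times\mathbb R^N\to(0,\infty)$ is continuous, and $c_1s^{-\gamma}\le f(s,\xi)\le c_2(s^{-\gamma}+|\xi|^{r-1})$ for some $c_1,c_2>0$.*
- *$(\mathrm H_w)$ The function $w:\mathbb R^N\to(0,\infty)$ lies in $L^1\cap L^\infty$ and has positive infimum on some ball. Moreover $w(x)\le c_3|x|^{-l}$ for large $|x|$, where $l>N+\gamma\kappa$.*

*Then there is $\Lambda>0$ such that for every $\lambda\in(0,\Lambda)$ the problem*
$$-\Delta_pu=\lambda w(x)f(u,\nabla u)+u^{p^*-1},\quad u>0\ \text{ in }\mathbb R^N,\qquad u(x)\to0\ \text{ as }|x|\to\infty,$$
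*has a weak solution in $\mathcal D\cap L^\infty\cap C^{1,\alpha}_{\rm loc}$, for some $\alpha\in(0,1]$.*

The proof in [2] is the only earlier one I know. In the numbering of the arXiv version, it has four stages.

1. It solves an auxiliary singular problem by regularization (Lemma 2.9).
2. It freezes the gradient and applies the mountain pass theorem, using two concentration-compactness principles and an energy estimate with Talenti's function (§3).
3. It unfreezes the gradient by proving that a set-valued solution map is compact, is lower semicontinuous and has a minimal selection, to which Schauder's theorem applies (§4).
4. It proves boundedness, regularity and decay by De Giorgi iteration, gradient estimates and comparison (§5).

The same variational and set-valued methods were later used for the Grushin operator [4]. Singular convective problems in $\mathbb R^N$ without the critical term are treated in [7, 8, 10].

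### What is new

The main contribution is a proof of Theorem A that avoids these four stages. Beyond basic real and functional analysis, it quotes only Schauder's theorem and the interior $C^{1,\alpha}$ estimate for bounded solutions of $-\Delta_pv=g$ with $g$ bounded. Both are also used in [2]. No result of [2] is used.

With no extra work, the proof gives a stronger statement. Write $Q=\{\xi\in\mathbb R^N:|\xi|\le1\}$.

**Theorem B.** *Let $\gamma>0$, $l>N+\gamma\kappa$ and $q>N/\kappa=N(p-1)/(N-p)$. Let $w$ be measurable, with $0<w\le W\langle x\rangle^{-l}$ for some constant $W$, and with positive infimum on some ball. Let $f$ be continuous on $(0,1]\times Q$ and satisfy*
$$a s^{-\gamma}\le f(s,\xi)\le b s^{-\gamma}\qquad\text{on }(0,1]\times Q, \tag{2}$$
*where $0<a\le b$. Then there are $\Lambda>0$, $\alpha\in(0,1)$ and $C_0\ge1$ such that for every $\lambda\in(0,\Lambda)$ the equation*
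$$-\Delta_pu=\lambda w(x)f(u,\nabla u)+u^q\qquad\text{in }\mathbb R^N \tag{3}$$
*has a weak solution $u\in\mathcal D\cap C^{1,\alpha}(\mathbb R^N)$ with $0<u\le1$ and $|\nabla u|\le1$. The right-hand side of (3) lies in $L^1\cap L^\infty$, and*
$$C_0^{-1}\lambda^{\frac1{p-1+\gamma}}\langle x\rangle^{-\kappa}\le u(x)\le C_0\lambda^{\frac1{p-1+\gamma}}\langle x\rangle^{-\kappa}. \tag{4}$$

**Theorem B implies Theorem A.** On $(0,1]\times Q$ we have $|\xi|^{r-1}\le1\le s^{-\gamma}$, so $(\mathrm H_f)$ gives (2) with $a=c_1$ and $b=2c_2$. Hypothesis $(\mathrm H_w)$ gives $w\le W\langle x\rangle^{-l}$, after changing $w$ on a null set. The exponent $q=p^*-1$ is admissible because $(p^*-1)\kappa=N+\frac p{p-1}>N$. Finally, (4) gives positivity, boundedness and decay. ∎

### The idea and its sources

We replace the right-hand side of (3) by
$$\min\bigl\{\lambda w(x)f(u,\nabla u)+u^q,\ t^{p-1}\langle x\rangle^{-m}\bigr\},$$
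with $m>N$ and $t$ small. This single truncation deals with the singularity, the gradient term, the power $u^q$ and the unbounded domain together. We then look for the right-hand side, rather than for $u$, as a fixed point in an order interval of $L^1$. The regularity estimate, which the conclusion requires anyway, supplies the compactness.

The principle that small solutions do not feel the growth of the nonlinearity is classical; see Ambrosetti–Brezis–Cerami [1]. On bounded domains, de Araujo, Bueno and Madalena [5] combine it with Schauder's theorem for singular convective equations. Radial barriers are also standard, and they appear in the decay arguments of [2]. The simplification here comes from imposing the decay of the right-hand side at the start, through the cap, instead of proving it at the end.

## 2. Tools

We quote two classical results.

**(S) Schauder's theorem** [9, Corollary 11.2]. *Let $K$ be a nonempty closed convex subset of a Banach space. A continuous map $T:K\to K$ with relatively compact image has a fixed point.*

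**(R) Interior regularity** (DiBenedetto [6], Tolksdorf [13]). *For each $M>0$ there are $\alpha\in(0,1)$ and $L>0$, depending only on $N,p,M$, with the following property. If $v\in W^{1,p}(B_2(y))$ weakly solves $-\Delta_pv=g$ in $B_2(y)$, and $|v|,|g|\le M$ there, then $\|v\|_{C^{1,\alpha}(\overline{B_1(y)})}\le L$.*

The next lemma is standard. We include its proof for completeness.

**Lemma 1.** *For each $g\in L^1\cap L^\infty$, the equation $-\Delta_pu=g$ has a unique weak solution $u=Pg\in\mathcal D$. We have $P(t^{p-1}g)=tPg$ for $t>0$. Moreover,*
$$g_1\le g_2\ \text{ a.e. on }\{Pg_1>Pg_2\}\quad\Longrightarrow\quad Pg_1\le Pg_2\ \text{ a.e. in }\mathbb R^N. \tag{5}$$

*Proof.* The functional $\frac1p\|\nabla u\|_p^p-\int gu$ is convex, continuous and coercive on $\mathcal D$. It therefore has a minimizer, which satisfies (1).

Let $u_1,u_2$ be solutions with data $g_1,g_2$, and suppose $g_1\le g_2$ on $\{u_1>u_2\}$. Testing both equations with $(u_1-u_2)_+\in\mathcal D$ gives
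$$\int_{\{u_1>u_2\}}\bigl(|\nabla u_1|^{p-2}\nabla u_1-|\nabla u_2|^{p-2}\nabla u_2\bigr)\cdot(\nabla u_1-\nabla u_2)\le0.$$
The integrand is positive wherever $\nabla u_1\ne\nabla u_2$. Hence $\nabla(u_1-u_2)_+=0$, and so $u_1\le u_2$. This proves uniqueness and (5). The scaling rule follows from uniqueness. ∎

## 3. Proof of Theorem B

Translate so that the ball $B$ on which $w$ has positive infimum is centred at the origin. This affects only the constants $W$ and $C_0$. Then replace $(w,f)$ by $(w/W,Wf)$, renaming $a$ and $b$. We may thus assume that, for some $\omega>0$,
$$w_0:=\omega\chi_B\le w\le\langle x\rangle^{-l}.$$
Set
$$m=\min\{l-\gamma\kappa,\ q\kappa\},\qquad h(x)=\langle x\rangle^{-m}.$$
The hypotheses on $l$ and $q$ say exactly that $m>N$. Hence $h\in L^1\cap L^\infty$, and
$$w\le w\langle x\rangle^{\gamma\kappa}\le h,\qquad \langle x\rangle^{-q\kappa}\le h. \tag{6}$$

### Step 1. Bounds for the operator $P$

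**Lemma 2.** *There are $C\ge1$ and $\alpha\in(0,1)$ such that $z:=Pw_0$ satisfies*
$$C^{-1}\langle x\rangle^{-\kappa}\le z\le C, \tag{7}$$
*and such that, whenever $t>0$ and $0\le g\le t^{p-1}h$,*
$$0\le Pg\le Ct\langle x\rangle^{-\kappa},\qquad \|Pg\|_{C^{1,\alpha}(\mathbb R^N)}\le Ct. \tag{8}$$

*Proof.* First let $g$ be one of the two radial functions $w_0$ and $h$. Define
$$\mu(\rho)=\int_0^\rho g(\sigma)\sigma^{N-1}\,d\sigma,\qquad V(x)=\int_{|x|}^\infty\bigl(\rho^{1-N}\mu(\rho)\bigr)^{\frac1{p-1}}\,d\rho.$$
We have $0<\mu(\rho)\le\rho^N$ for $\rho>0$, and $\mu$ has a finite positive limit at infinity. So the integrand defining $V$ is continuous, tends to $0$ as $\rho\to0$, and is asymptotic to a positive multiple of $\rho^{-\kappa-1}$ as $\rho\to\infty$.

It follows that $V$ is $C^1$, lies between two positive multiples of $\langle x\rangle^{-\kappa}$, and satisfies $|\nabla V|=O(\langle x\rangle^{-\kappa-1})$. Since $\kappa p^*=\frac{Np}{p-1}>N$ and $(\kappa+1)p=N+\kappa>N$, we have $V\in\mathcal D$. The field
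$$-|\nabla V|^{p-2}\nabla V=\mu(|x|)\,|x|^{-N}x$$
is Lipschitz, and its divergence is $\mu'(|x|)|x|^{1-N}=g$ almost everywhere. Thus $V=Pg$. This proves (7), and also $Ph\le C\langle x\rangle^{-\kappa}$, for large $C$.

To prove (8) we may assume $t=1$, by scaling. If $0\le g\le h$, then (5) gives $0\le Pg\le Ph\le C\langle x\rangle^{-\kappa}$. So $g$ and $Pg$ are bounded by a constant independent of $g$. Apply (R) at every $y\in\mathbb R^N$ and enlarge $C$. ∎

The constants $C$ and $\alpha$ are now fixed. They do not depend on $\lambda$.

### Step 2. Solving a capped equation

**Lemma 3.** *Let $0<t\le1/C$. Let $G:\mathbb R^N\times[0,1]\times Q\to\mathbb R$ be measurable in $x$ and continuous in $(s,\xi)$, with $0\le G(x,s,\xi)\le t^{p-1}h(x)$. Then $-\Delta_pu=G(x,u,\nabla u)$ has a weak solution $u\in\mathcal D$ satisfying the bounds in (8).*

*Proof.* Consider the nonempty closed convex set
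$$K=\{g\in L^1(\mathbb R^N):0\le g\le t^{p-1}h\}.$$
For $g\in K$, (8) gives $0\le Pg\le1$ and $|\nabla Pg|\le1$. Therefore $Tg=G(\cdot,Pg,\nabla Pg)$ defines a map $T:K\to K$.

*Compactness.* Let $g_n\in K$ and $u_n=Pg_n$. By (8) and the Arzelà–Ascoli theorem, a subsequence of $(u_n)$ converges in $C^1_{\rm loc}(\mathbb R^N)$ to some $u$. Along it, $Tg_n\to G(\cdot,u,\nabla u)$ in $L^1$, by dominated convergence with majorant $h$. So $T(K)$ is relatively compact.

*Continuity.* Suppose in addition that $g_n\to g$ in $L^1$. Since $\|\nabla u_n\|_p^p=\int g_nu_n\le\|h\|_1$, Sobolev's inequality and Fatou's lemma give $u\in\mathcal D$. Passing to the limit in (1) with $\varphi\in C_c^\infty$ shows that $u=Pg$. Thus $Tg_n\to Tg$ along the subsequence. The same argument applies to every subsequence of $(g_n)$, so $T$ is continuous.

By (S), $T$ has a fixed point $g$. Take $u=Pg$. ∎

### Step 3. Removing the cap

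Given $\lambda>0$, define $\varepsilon>0$ and then $t>0$ by
$$\varepsilon^{p-1}=\lambda a\,(C\varepsilon)^{-\gamma},\qquad t^{p-1}=2\lambda b\,(\varepsilon/C)^{-\gamma}. \tag{9}$$
Equivalently, $\varepsilon^{p-1+\gamma}=aC^{-\gamma}\lambda$ and $(t/\varepsilon)^{p-1}=2C^{2\gamma}b/a$. So $\varepsilon<t$, and both are fixed multiples of $\lambda^{1/(p-1+\gamma)}$. Since $q>p-1$, there is $\Lambda>0$ such that for all $\lambda\in(0,\Lambda)$,
$$Ct\le1,\qquad (Ct)^q\le\tfrac12t^{p-1}. \tag{10}$$

Fix such a $\lambda$. For $\xi\in Q$ define
$$G(x,s,\xi)=\begin{cases}\min\{\lambda w(x)f(s,\xi)+s^q,\ t^{p-1}h(x)\},&0<s\le1,\\[2pt] t^{p-1}h(x),&s=0.\end{cases}$$
For fixed $x$ we have $w(x)>0$ and $f(s,\xi)\ge as^{-\gamma}$. So the minimum equals $t^{p-1}h(x)$ for all small $s$, uniformly in $\xi$. Hence $G$ is continuous in $(s,\xi)$, including at $s=0$. Lemma 3 gives $u\in\mathcal D$ with
$$-\Delta_pu=G(x,u,\nabla u),\qquad 0\le u\le Ct\langle x\rangle^{-\kappa},\qquad \|u\|_{C^{1,\alpha}(\mathbb R^N)}\le Ct\le1. \tag{11}$$

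*A lower bound.* At points where $0<u<\varepsilon z$, we have $u<C\varepsilon$ by (7). There, (2) and (9) give
$$\lambda wf(u,\nabla u)\ge\lambda a(C\varepsilon)^{-\gamma}w=\varepsilon^{p-1}w.$$
Also $t^{p-1}h\ge\varepsilon^{p-1}w$ everywhere. So on the whole set $\{u<\varepsilon z\}$, including any points where $u=0$,
$$G(x,u,\nabla u)\ge\varepsilon^{p-1}w\ge\varepsilon^{p-1}w_0.$$
Since $\varepsilon z=P(\varepsilon^{p-1}w_0)$, (5) and (7) yield
$$u\ge\varepsilon z\ge(\varepsilon/C)\langle x\rangle^{-\kappa}>0. \tag{12}$$

*The reaction stays below the cap.* We use (2), (11) and (12), and then (6), (9) and (10):
$$\begin{aligned}\lambda wf(u,\nabla u)+u^q&\le\lambda b(\varepsilon/C)^{-\gamma}\,w\langle x\rangle^{\gamma\kappa}+(Ct)^q\langle x\rangle^{-q\kappa}\\ &\le\tfrac12t^{p-1}h+\tfrac12t^{p-1}h=t^{p-1}h.\end{aligned}$$
Therefore $G(x,u,\nabla u)=\lambda wf(u,\nabla u)+u^q$. This function lies in $L^1\cap L^\infty$, and $u$ solves (3). The regularity of $u$ and the estimate (4) are contained in (11) and (12). This proves Theorem B, and with it Theorem A. ∎

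## 4. Remarks

These remarks are not needed for the proof.

**1. The condition on a ball can be dropped.** It was used only to find $w_0$ with $0\le w_0\le w$ such that $z=Pw_0$ satisfies (7). In fact $w_0=w$ always works.

By (8), $z=Pw$ is continuous, bounded and nonnegative. It is not identically zero, so $z\ge\delta>0$ on some ball $B'$. By the radial computation in Lemma 2, $V=P\chi_{B'}$ lies between two positive multiples of $\langle x\rangle^{-\kappa}$. Choose $\eta>0$ with $\eta V\le\delta$ everywhere. The set $\{\eta V>z\}$ misses $B'$, so $\eta^{p-1}\chi_{B'}=0\le w$ on it. By (5), $z\ge\eta V$, which gives (7).

**2. The threshold for $q$ is sharp.** A positive solution of (3) satisfies $-\Delta_pu\ge u^q$ in $\mathbb R^N$. For $p-1<q\le N(p-1)/(N-p)$, this inequality has no positive $C^1$ weak solution (Mitidieri–Pohozaev [11], Serrin–Zou [12]). So existence for small $\lambda$ is governed by Serrin's exponent $N(p-1)/(N-p)$, and the value $q=p^*-1$ plays no special role.

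**3. Scope.** Like Theorem A, Theorem B is an existence statement, and (4) concerns the solution constructed here. Regularity and decay of other solutions at the critical exponent are separate questions, studied in [2, §5] and [3].
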